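\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ord}{{\rm ord}}
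\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{The characteristic classes of algebraic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The differential characters which Cheeger and Simons \cite{CS} attach to a $C^\infty$ connection are determined by functoriality, their integral class and their Chern--Weil form. For a smooth variety $X$ over a field $k$, Esnault \cite{E1} introduced the algebraic counterpart of their group,
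$$
AD^n(X)=\H^n(X,\sK_n\xrightarrow{d\log}\Omega^n_X\to\dots\to\Omega^{2n-1}_X),
$$
and constructed in it Chern classes $c_n(E,\nabla)$ of vector bundles with connection. She characterized them by functoriality, their value on line bundles and the Whitney formula \cite[Theorem 3.1.8]{E1}. Functoriality is a strong requirement there. It involves connections with values in differential graded algebras $N$ other than the de Rham complex, which are needed for the splitting principle (see also \cite[2.2]{E2}). We call a connection {\it ordinary} if it has values in $\Omega^1_X$. The construction was extended to relative connections in \cite{BE} and to nilpotent residues in \cite{E3}, again for vector bundles. The expectation that it applies to other structure groups is expressed in \cite{BE}.

In this article we classify the functorial classes, imposing no further axiom. Let $G$ be any smooth affine group over any field. We show that every element of Totaro's Chow ring $CH^*(BG)$ lifts canonically to a class of $G$-connections. The group of all classes which are functorial for $N$-valued connections is
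$$
\Char^n(G)=CH^n(BG)\oplus\H^{2n-1}(BG,\Omega^{\lceil n/2\rceil}\to\dots\to\Omega^{n-1})
$$
(Theorem \ref{thm:N}). The second summand vanishes for $GL_r$ in every characteristic, and for all reductive groups in characteristic $0$. So $c_n(E,\nabla)$ is the only functorial lifting of $c_n(E)$.

Our main result concerns the classes which are functorial for ordinary connections only. Here the answer depends on the arithmetic of $k$. For $G$ reductive and $k$ any field of characteristic $0$, these classes, on quasi-projective varieties, form the group
$$
\Char^n_\ord(G)=CH^n(BG)\oplus KS^n(G)
$$
(Theorem \ref{thm:ord}). The summand $KS^n(G)$ is an explicit space of invariant polynomials in the curvature, in a Kodaira--Spencer class $\kappa\in H^1(X,\fg_P)\otimes\Omega^1_{k/\Q}$ of the connection, and in $\nabla\kappa$. Together with a construction in characteristic $p$, this gives the exact range of the uniqueness theorem (Theorem \ref{thm:char}). {\it If $k$ is algebraic over $\Q$, every functorial class of ordinary connections on vector bundles of given rank is an integral polynomial in the $c_n(E,\nabla)$. Over every other field, in particular over $\C$, there is a second theory of Chern classes of ordinary connections. It satisfies Esnault's three axioms and has the same Chow classes and the same curvature forms.} We do not determine $\Char^n_\ord(G)$ in characteristic $p$. For non-reductive $G$ we only describe generators, and only for $k$ algebraic over $\Q$.

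For $N$-valued connections the Weil algebra is a universal object, and the proof is short. For ordinary connections it has two steps. Using a multiple deformation to the normal cone, we show that a functorial class extends from varieties to diagrams of varieties, and hence comes from the cohomology of the sheaf of all connections. Then we compute this cohomology.

\subsection{Sources}
The Weil algebra is that of Beilinson and Kazhdan \cite{BK}, used as in \cite[\S4]{E1}. Characteristic classes in Chow groups were determined in \cite{EG} and \cite{T1}. Lemma \ref{lem:inv} adapts Totaro's argument to functors which are not homotopy invariant; compare the balanced classes of \cite{BM}. The Hodge cohomology of $BG$ was computed by Bott and Totaro \cite{T2}. The class $\kappa$ is the lifting of the Atiyah class considered in \cite{BE}, for the base $k/\Q$. In cohomological degree $0$, Proposition \ref{prop:R} is the algebraic form of the classification of natural differential forms in \cite{FH} and \cite{NS}. Lemma \ref{lem:ext}, 1) is well known and is proved by Breen's method \cite{Br}.

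\section{Notations}\label{sec:not}

\begin{enumerate}
\item[1)] A variety is a smooth separated $k$-scheme of finite type, not necessarily connected. An affine bundle is a torsor under a vector bundle. Differentials are relative to $k$ unless indicated otherwise. For a complex $N$, we write $N^{[a,b]}=N^{\ge a}/N^{>b}$, with $N^j$ in degree $j$. We take $n\ge1$.

\item[2)] $\sK_n$ is the Milnor $K$-sheaf of \cite{E1}. It has a Gersten resolution, and $H^n(X,\sK_n)=CH^n(X)$. Its cohomology does not change on passing to an affine bundle, or on removing a closed subset of codimension $>n$ (\cite{Ro}, \cite{K}).

\item[3)] $N$ is a sheaf of commutative differential graded $k$-algebras on $X$, in which odd elements have square $0$, with $N^0=\sO_X$ and all $N^j$ locally free of finite rank. Examples are $\Omega^\bullet_X$ and $\Omega^\bullet_X(\log D)$. We set
$$
AD^n_N(X)=\H^n\big(X,{\rm cone}(\sK_n\oplus N^{\ge2n}[n]\to N^{\ge n}[n])[-1]\big).
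$$
There is a curvature map to $H^0(X,N^{2n})$, and an exact sequence
\begin{equation}\label{eq:ex}
H^{n-1}(X,\sK_n)\to\H^{2n-1}(X,N^{[n,2n-1]})\to AD^n_N(X)\to CH^n(X).
\end{equation}
The product is that of \cite[Definition 2.1.1]{E1}, and $AD^0_N(X)=CH^0(X)$. Two classes coming from the groups $\H^{2n-1}(X,N^{\ge n})$ have product $0$.

\item[4)] $\partial:H^{n-1}(X,\Omega^{n-1})\to\H^{2n-1}(X,\Omega^{\ge n})$ is induced by $d:\Omega^{n-1}[-n]\to\Omega^{\ge n}$. We use the same letter for the composite with the map to $AD^n(X)$.

\item[5)] $G$ is a smooth affine $k$-group with Lie algebra $\fg$. Reductive groups need not be connected. For a $G$-torsor $p:P\to X$ and a $G$-scheme or representation $M$, we put $M_P=(P\times M)/G$. The Atiyah sequence is
$$
0\to\Omega^1_X\to\Omega^1_{X,P}=(p_*\Omega^1_P)^G\to\fg_P^*\to0,
$$
and $\At(P)$ is the dual of $\Omega^1_{X,P}$. An $N$-valued connection is an $\sO_X$-linear map $\Omega^1_{X,P}\to N^1$ extending $\Omega^1_X\to N^1$. The ordinary connections are the sections of an affine bundle $\Conn(P)\to X$. The pull-back of $P$ to $\Conn(P)$ has a tautological connection $\nabla^{un}$, whose pull-back by a section $\nabla$ is $\nabla$.

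\item[6)] A morphism $(X',N',P',\nabla')\to(X,N,P,\nabla)$ consists of a map of torsors over $f:X'\to X$ and a map $f^{-1}N\to N'$ of differential graded algebras extending $f^*$, compatible with the connections. $\Char^n(G)$ is the group of rules $(X,N,P,\nabla)\mapsto\theta\in AD^n_N(X)$ compatible with all morphisms. $\Char^n_\ord(G)$ is defined in the same way with $N=\Omega^\bullet_X$ and $X$ quasi-projective.
\end{enumerate}

\section{The Weil algebra}

\subsection{Invariants of torsors}

\begin{defn}
A contravariant functor $\Phi$ on pairs $(X,P)$, with values in sets or in abelian groups, is {\it pure} if there is a $c$ such that removing from $X$ a closed subset of codimension $\ge c$ does not change $\Phi(X,P)$. An {\it invariant} of $\Phi$ is a compatible family of elements of the $\Phi(X,P)$. We write $\Inv\Phi$ for the set of invariants.
\end{defn}

Kernels, cokernels and extensions of pure functors are pure. The cohomology of $\sK_n$ is pure, and so, by depth, is that of locally free sheaves in a fixed degree.

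For each $c$ there is a representation $V$ of $G$ and an open $U\subset V$, with complement of codimension $\ge c$, which is a $G$-torsor over a quasi-projective variety $B$. By definition $CH^n(BG)=CH^n(B)$ for $c>n$ (\cite[\S1]{T1}). We always take $c$ large enough for the functors at hand.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item[1)] For $\Phi$ pure, the evaluation $\Inv\Phi\to\Phi(B,U)$ has a left inverse $\beta\mapsto\beta^\natural$, functorial in $\Phi$. In particular $\Inv$ is exact on pure functors to abelian groups.
\item[2)] $\Inv CH^n=CH^n(BG)$.
\item[3)] For a finite dimensional representation $M$,
$$
\Inv H^i(X,\Lambda^a\Omega^1_{X,P}\otimes M_P)=
\begin{cases}H^i(G,M)&a=0,\\0&a>0.\end{cases}
$$
\item[4)] $\Inv\H^i(X,\Omega^{[a,b]})=\H^i(BG,\Omega^{[a,b]})$, the hypercohomology of the simplicial variety $BG$.
\end{enumerate}
The same holds if only quasi-projective $X$ are allowed.
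\end{lem}

\begin{proof}
1) The torsor $P\times U\to U_P$ is the pull-back both of $P$ and of $U$. Pull $\beta$ back to $U_P$, extend it by purity to the vector bundle $V_P$, and restrict it to the zero section. This defines $\beta^\natural(X,P)$, functorially in $(X,P)$. If $\beta=\theta(B,U)$, the extension is $\theta(V_P)$, so $\beta^\natural=\theta$. A retract of an exact sequence is exact.

2) Take $(X,P)=(B,U)$. The extended class restricts to $\beta$ along the diagonal section of $V_U$. All sections induce the same map on Chow groups, so $\beta^\natural(B,U)=\beta$.

3) An equivariant map $g:P\to V$ induces, by pull-back of forms,
$$
g^*:H^i(G,H^0(V,\Omega^a)\otimes M)\to H^i(X,\Lambda^a\Omega^1_{X,P}\otimes M_P).
$$
For $U\subset V$ this is an isomorphism, by depth and because $V$ is affine. Under this identification $\beta^\natural(X,P)=g^*\beta$ for the zero map $g$. This vanishes if $a>0$. If $a=0$, the idempotent $\beta\mapsto\beta^\natural(B,U)$ is the projection onto the summand $H^i(G,M)$.

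4) Argue as in 3) with the hypercohomology $\H^i_G(T)$ of $\Omega^{[a,b]}$ on the simplicial variety $G^\bullet\times T$. One has $\H^i_G(V)=\H^i_G(U)$ by depth, and $\H^i_G(P)=\H^i(X,\Omega^{[a,b]})$ by descent (\cite[\S1]{T2}). The idempotent is the projection onto $\H^i_G(\{0\})$.
\end{proof}

\subsection{Construction and classification}\label{subsec:W}

Let $W=W_P$ be the differential graded algebra on $X$ freely generated over $\Omega_X^\bullet$ by $\Omega^1_{X,P}\supset\Omega^1_X$. If locally $\Omega^1_{X,P}=\Omega^1_X\oplus\bigoplus_l\sO_Xe_l$, then
\begin{equation}\label{eq:W}
W=\Omega_X^\bullet\otimes\Lambda(e_l)\otimes k[de_l].
\end{equation}
An $N$-valued connection is the same as a map of differential graded algebras $W\to N$ which is the identity on $\sO_X$. Therefore
$$
\Char^n(G)=\Inv AD^n_W(X).
$$

On $\Omega^1_{X,P}$, the difference between the differential of $W$ and the exterior derivative of $P$ is $\sO_X$-linear and kills $\Omega^1_X$. The resulting map $\fg_P^*\to W^2$ is the universal curvature. It gives
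$$
W=\bigoplus_{a\ge b}W^{a,b},\qquad W^{a,b}=\Lambda^{a-b}\Omega^1_{X,P}\otimes S^b\fg_P^*\quad\text{in degree }a+b.
$$
The $a$-th power $F^a$ of the ideal $W^{>0}$ is $\bigoplus_{a'\ge a}W^{a',b}$. The complex $\Lambda(e_l)\otimes k[de_l]$ is exact in each positive word length, in any characteristic. So $(\Omega^\bullet_X,\Omega_X^{\ge a})\to(W,F^a)$ is a filtered quasi-isomorphism.

\begin{thm}\label{thm:N}
Let $k$ be any field and $G$ any smooth affine $k$-group.
\begin{enumerate}
\item[1)] There is a canonical ring homomorphism $CH^*(BG)\to\Char^*(G)$, $c\mapsto\hat c$, functorial in $G$, such that $\hat c(P,\nabla)$ lifts $c(P)\in CH^*(X)$. The curvature of $\hat c(P,\nabla)$ is an invariant polynomial in the curvature of $\nabla$. For $GL_r$, $\hat c_n$ is Esnault's class.
\item[2)] One has
$$
\Char^n(G)=CH^n(BG)\oplus\H^{2n-1}(BG,\Omega^{[\lceil n/2\rceil,\,n-1]}).
$$
\item[3)] One has $\Char^n(G)=CH^n(BG)$ if $H^i(G,S^b\fg^*)=0$ for $i$ odd and $b\ge1$. This holds for finite groups, for reductive groups in characteristic $0$, and for connected reductive groups for which ${\rm char}\,k$ is not a torsion prime. In particular $\Char^*(GL_r)=\Z[\hat c_1,\dots,\hat c_r]$ over every field.
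\end{enumerate}
\end{thm}

\begin{proof}
For every $q$ one has $W^{\ge q}\subset F^{\lceil q/2\rceil}$. The terms $W^{a,b}$ of the quotient satisfy $b<q/2\le a$. So \ref{lem:inv}, 1) and 3) give
\begin{equation}\label{eq:van}
\Inv\H^i(X,F^{\lceil q/2\rceil}/W^{\ge q})=0\quad\text{for all }i.
\end{equation}

1) The complexes
$$
\Gamma(n)={\rm cone}(\sK_n\oplus W^{\ge2n}[n]\to F^n[n])[-1]
$$
are subcomplexes of those defining $AD^n_W$, stable under the product. By \eqref{eq:van} for $q=2n$, the projection to $\sK_n$ induces an isomorphism $\Inv\H^n(X,\Gamma(n))\cong CH^n(BG)$, which is multiplicative. Its inverse defines $\hat c$. An extension of structure group $P\to P'$ gives a filtered map $W_{P'}\to W_P$, whence the functoriality in $G$. The curvature lies in $\Inv H^0(X,W^{2n})=(S^n\fg^*)^G$.

By \cite[Theorem 4.2.6]{E1}, $c_n(E,\nabla)$ is the image under $\nabla$ of a functorial lifting of $c_n(E)$ to the complex obtained from $\Gamma(n)$ on replacing $W^{\ge2n}$ by $(S^n\fg^*)^G[-2n]$. This complex maps to $\Gamma(n)$, where the functorial lifting is unique.

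2) By 1), the map $\Char^n(G)\to CH^n(BG)$ is split surjective. The first map of \eqref{eq:ex} for $N=W$ factors through $\H^{2n-1}(X,F^n/W^{\ge2n})$, so it is zero on invariants. Hence the kernel is $\Inv\H^{2n-1}(X,W^{\ge n}/W^{\ge2n})$. By \eqref{eq:van} for $q=n$ and $q=2n$, we may replace this complex by $F^{\lceil n/2\rceil}/F^n$, which is quasi-isomorphic to $\Omega^{[\lceil n/2\rceil,n-1]}$. Now apply \ref{lem:inv}, 4).

3) By \ref{lem:inv}, 3), the kernel just described has a filtration whose graded pieces are subquotients of $H^{2n-1-2b}(G,S^b\fg^*)$, $n/2\le b<n$. These groups vanish if $\fg=0$ or if $G$ is linearly reductive. For $G$ connected reductive, $H^{>0}(G,S^\bullet\fg^*)=0$ away from the torsion primes (\cite[Theorem 0.1]{T2}).
\end{proof}

\begin{rem}
The second summand does occur. For $\G_a$ in characteristic $0$, the group $H^i(B\G_a,\Omega^j)=H^{i-j}(\G_a,k)$ is $k$ for $i-j=0,1$ and is zero otherwise. So $\Char^n(\G_a)=k$ for $n\ge2$, whereas $CH^n(B\G_a)=0$.
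\end{rem}

\section{Ordinary connections}

From now on varieties are quasi-projective and connections are ordinary. Except in Lemma \ref{lem:test} and in Section \ref{sec:char}, $k$ has characteristic $0$. We put
$$
\sF=\Omega^{[n,2n-1]},\qquad H(X)=\H^{2n-1}(X,\sF),\qquad\fh=\fg\otimes_k\Omega^1_{k/\Q}.
$$

\subsection{The Kodaira--Spencer class}\label{subsec:KS}

Consider the exact sequence
\begin{equation}\label{eq:abs}
0\to\sO_X\otimes_k\Omega^1_{k/\Q}\to\Omega^1_{X/\Q}\to\Omega^1_X\to0.
\end{equation}
For a $1$-form $\eta$, possibly with values in a vector bundle, let $\xi(\eta)$ be the torsor of its liftings to an absolute form.

Let $G$ be reductive. The two ring homomorphisms $\mu\mapsto\mu$ and $\mu\mapsto\mu+d\mu$ from $k$ to the square zero extension $k\oplus\Omega^1_{k/\Q}$ give two deformations of any object over $k$. As $H^2(G,\fh)=0$, the two deformations of $G$ are isomorphic. We fix an isomorphism, defined over a finitely generated subfield $k_0$; for $GL_r$ we take the obvious one. The local isomorphisms between the two deformations of $(X,P)$ then form a torsor under $\At(P)\otimes\Omega^1_{k/\Q}$. A connection gives a projection $\At(P)\to\fg_P$, and by push-out an $\fh_P$-torsor $\kappa(\nabla)$.

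This torsor is compatible with pull-back by any $f:X'\to X$. Indeed, local isomorphisms on $X'$ and on $X$ commute with $f$ up to a section of $f^*\At(P)\otimes\Omega^1_{k/\Q}$, and the projections of these sections identify the push-outs. The local isomorphisms between the two deformations of $X$ are the splittings of \eqref{eq:abs}. So, with the suitable choice of sign,
\begin{equation}\label{eq:kappa}
\kappa(\nabla+A)=\kappa(\nabla)+\xi(A),\qquad A\in H^0(X,\Omega^1_X\otimes\fg_P).
\end{equation}
For the trivial connection on the trivial torsor, $\kappa=0$.

\begin{defn}
Let $C=\bigoplus C^{w,j}$ be the algebra of invariant polynomials in an odd variable $\kappa\in\fh$ and even variables $\kappa'\in\fh$, $R\in\fg$, of bidegrees $(1,0)$, $(1,1)$, $(0,2)$. That is,
$$
C^{w,j}=\bigoplus_{a+b=w,\ b+2c=j}\Hom_k(\Lambda^a\fh\otimes S^b\fh\otimes S^c\fg,\,k)^G.
$$
Let $D$ be the odd derivation with $D\kappa=\kappa'$, $D\kappa'=[R,\kappa]$, $DR=0$. By invariance, $D^2=0$. We set
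$$
KS^n(G)=\Ker(D:C^{n-1,n}\to C^{n-1,n+1}).
$$
\end{defn}

The odd derivation $\iota$ with $\iota\kappa'=\kappa$, $\iota\kappa=\iota R=0$ satisfies $D\iota+\iota D=w$. Hence $C^{w,\bullet}$ is exact for $w>0$. Also $C^{0,j}=0$ for $j$ odd. So $KS^n(G)=DC^{n-1,n-1}$.

Substituting the class $\kappa(\nabla)\in H^1(X,\fh_P)$, its image under $\nabla$ in $H^1(X,\Omega^1_X\otimes\fh_P)$, and the curvature, we get maps
$$
C^{w,j}\to H^w(X,\Omega^j_X),\qquad\phi\mapsto\phi(\nabla).
$$
By the Bianchi identity they take $D$ to $d$, signs being governed by the total degree. For $\psi=D\phi\in KS^n(G)$ we put
$$
\hat\psi(P,\nabla)=\partial(\phi(\nabla)),
$$
in $H(X)$ or in $AD^n(X)$. This does not depend on $\phi$, by exactness and because $\partial d=0$.

\begin{thm}\label{thm:ord}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item[1)] If $G$ is reductive, $(c,\psi)\mapsto\hat c+\hat\psi$ is an isomorphism
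$$
CH^n(BG)\oplus KS^n(G)\xrightarrow{\ \sim\ }\Char^n_\ord(G).
$$
In particular $\Char^n_\ord(G)=CH^n(BG)$ if $k$ is algebraic over $\Q$.
\item[2)] If $k$ is algebraic over $\Q$, the restriction $\Char^n(G)\to\Char^n_\ord(G)$ is surjective for every $G$.
\end{enumerate}
\end{thm}

One has $KS^1=KS^2=0$. The classes $\hat\psi$ vanish on affine varieties, and also on projective ones, by the degeneration of the Hodge spectral sequence. They are detected on products of the two.

We prove the injectivity in 1) now. The proof of the theorem is completed in \ref{subsec:end}. For $X=Y\times\A^s$, let
$$
\lambda:H^w(X,\Omega^j_X)\to H^w(Y,\sO_Y)\otimes\Lambda^jT^*_0\A^s
$$
be the projection to $\Omega^j_{X/Y}$, followed by evaluation at $0\in\A^s$. It is multiplicative.

\begin{lem}\label{lem:test}
Let $k$ be any field, $X=Y\times\A^s$ and $\phi\in H^{n-1}(X,\Omega^{n-1})$. If $\lambda(d\phi)\ne0$, then $\partial\phi\ne0$ in $AD^n(X)$.
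\end{lem}

\begin{proof}
The map $H(X)\to H^{n-1}(X,\Omega^n)$ followed by $\lambda$ takes $\partial\phi$ to $\pm\lambda(d\phi)$. It kills the image of $H^{n-1}(X,\sK_n)$, because this group comes from $Y$. Apply \eqref{eq:ex}.
\end{proof}

\begin{lem}\label{lem:inj}
The map of \ref{thm:ord}, 1) is injective.
\end{lem}

\begin{proof}
The classes $\hat\psi$ have Chow class $0$, and $c$ is detected in the Chow group of the affine bundle $\Conn(U)\to B$. It remains to see that $\hat\psi=0$ implies $\psi=0$.

For $\mu\in k-\{0,1\}$, let $\eta\ne0$ be a regular $1$-form on the elliptic curve $y^2=x(x-1)(x-\mu)$. The Kodaira--Spencer map of the Legendre family is nowhere zero, so $\xi(\eta)=\gamma\otimes d\mu$ with $0\ne\gamma\in H^1(\sO)$. Let $Y$ be a product of $w=n-1$ such curves, with data $\mu_s,\eta_s,\gamma_s$. On the trivial torsor over the product of $Y$ and an affine space with coordinates $z_s,x_i,y_i$, take the connection form
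$$
A=\sum_{s=1}^w(p_s+z_sq_s)\eta_s+\sum_{i=1}^ch_ix_idy_i,\qquad p_s,q_s,h_i\in\fg.
$$
By \eqref{eq:kappa}, and since $\lambda(A)=0$, the map $\lambda$ takes $\kappa$, $\kappa'$ and $R$ to
$$
\sum\gamma_s\,p_s\otimes d\mu_s,\qquad\sum dz_s\,\gamma_s\,q_s\otimes d\mu_s,\qquad\sum h_i\,dx_idy_i.
$$
Let $a+b=w$ and $b+2c=n$. The coefficient of $\gamma_1\cdots\gamma_w\,dz_{a+1}\cdots dz_w\prod dx_idy_i$ in $\lambda(\psi(\nabla))$ is a nonzero multiple of the value of $\psi$ on
$$
\bigwedge_{s\le a}(p_s\otimes d\mu_s)\ \otimes\ \prod_{s>a}(q_s\otimes d\mu_s)\ \otimes\ \prod_ih_i.
$$
Such tensors span $\Lambda^a\fh\otimes S^b\fh\otimes S^c\fg$. We conclude by \ref{lem:test}.
\end{proof}

\subsection{Reduction to differential forms}

Here $G$ is arbitrary. For a torsor $P$ on a variety $S$, let $\sB=\sB_{S,P}$ be the Zariski sheaf on the category of varieties whose sections over $X$ are the pairs formed by a map $f:X\to S$ and a connection on $f^*P$. We also write $\sB$ for the category of the triples $(X,f,\nabla)$. A presheaf $L$ on this category is {\it homotopy invariant} if it inverts every morphism whose underlying map of varieties is an affine bundle, or a section of one.

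\begin{lem}\label{lem:hom}
Let $L$ be homotopy invariant. The evaluation of $\lim_\sB L$ on $u=(\Conn(P),\nabla^{un})$ has a left inverse. If $L$ comes from a homotopy invariant presheaf on varieties, then $\lim_\sB L=L(S)$.
\end{lem}

\begin{proof}
For $x=(X,f,\nabla)$, let $x'$ be $X\times_S\Conn(P)\times\A^1$ with the connection $(1-t)\nabla+t\nabla^{un}$. Let $x_0,x_1$ be its restrictions to $t=0,1$. The diagram
$$
x\leftarrow x_0\to x'\leftarrow x_1\to u
$$
is functorial in $x$, and $L$ inverts the first three arrows. This gives the left inverse. In the second case the composite $L(S)\to\lim_\sB L\to L(u)$ is bijective and its second arrow is injective.
\end{proof}

\begin{lem}\label{lem:K}
The image $K(X)$ of $H^{n-1}(X,\sK_n)$ in $H(X)$ is pure and homotopy invariant.
\end{lem}

\begin{proof}
It lies in the subgroup $\H^{2n-1}(X,\Omega^{\ge n})$. De Rham cohomology and $\sK_n$-cohomology have both properties, so it is enough to show that $K(X)$ injects into $H^{2n-1}_{DR}(X)$.

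Represent a class of $H^{n-1}(X,\sK_n)$ by a cocycle on a Zariski hypercovering $X_\bullet$. Choose inductively smooth compactifications $\bar X_q$, with normal crossing boundary, to which the face maps extend. The $d\log$ of a section of $\sK_n$ on $X_q$ is closed and has logarithmic poles. So the image of the class in $K(X)$ comes from $\H^{2n-1}(\bar X_\bullet,\Omega^{\ge n}(\log))$. The Hodge spectral sequence of the logarithmic de Rham complex of $\bar X_\bullet$ degenerates at $E_1$ (\cite[8.1]{D}). Hence this group injects into $H^{2n-1}_{DR}(X_\bullet)=H^{2n-1}_{DR}(X)$.
\end{proof}

\begin{prop}\label{prop:red}
Every $\theta\in\Char^n_\ord(G)$ is the sum of a class $\hat c$ and of the image of a functorial class of connections with values in $H(X)$.
\end{prop}

\begin{proof}
By \ref{lem:hom}, the Chow class of $\theta$ defines an element of $CH^n(S)$ for every $(S,P)$, functorially. By \ref{lem:inv} it is given by some $c\in CH^n(BG)$. Subtracting $\hat c$, we may assume that it is $0$.

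The set $L(X,P,\nabla)$ of liftings of $\theta(X,P,\nabla)$ to $H(X)$ is then a $K(X)$-torsor. By \ref{lem:K}, $L$ is homotopy invariant. By \ref{lem:hom}, the set $\Phi(S,P)=\lim_{\sB_{S,P}}L$ is not empty and is a torsor under $K(S)$. So $\Phi$ is pure, and it has an invariant by \ref{lem:inv}, 1). Evaluating this invariant on the triples $(S,{\rm id},\nabla)$ gives a functorial lifting of $\theta$.
\end{proof}

\section{Classes on diagrams of varieties}

For a diagram $X_\bullet$ of varieties indexed by a small category $I$, let $\H^m(X_\bullet,\sF)$ be the cohomology of $\holim_aR\Gamma(X_a,\sF)$. It does not change on composing with a cofinal functor $p:J\to I$, that is, one for which the categories $a/p$ are contractible (\cite[XI.9]{BoK}). For the tautological diagram indexed by $\sB$, it is the cohomology $\H^m(\sB,\sF)$ of the sheaf $\sB$ in the big Zariski topos.

We fix $(S,P)$ and a functorial class $\theta\in\lim_\sB\H^m(X,\sF)$. The aim is to show that it comes from $\H^m(\sB,\sF)$.

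\subsection{Diagrams of subvarieties}

Let $I$ be a finite ordered set and $Z$ a variety over $S$. Let $Y_a\subset Z$, $a\in I$, be closed smooth subvarieties, with connections $\nabla_a$ on $P_{Y_a}$. Assume that $Y_a\subset Y_b$ and $\nabla_a=\nabla_b|Y_a$ for $a\le b$. No connection is given on $Z$, and incomparable $Y_a$ may meet arbitrarily.

\begin{lem}\label{lem:def}
\begin{enumerate}
\item[1)] These data determine a class $\theta(Y_\bullet,Z)\in\H^m(Y_\bullet,\sF)$ which restricts to $\theta(Y_a,\nabla_a)$ for every $a$.
\item[2)] Let $I'\subset I$. Assume that $Z=Z'\times O$, and that the map to $S$ and the $(Y_a,\nabla_a)$, $a\in I'$, are pulled back from data $Y'_\bullet$ on $Z'$. Then the restriction of $\theta(Y_\bullet,Z)$ to $I'$ is the pull-back of $\theta(Y'_\bullet,Z')$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $\sI_a$ be the ideal of $Y_a$, with $\sI_a^l=\sO_Z$ for $l\le0$. Let $\T=\G_m^I$, with coordinates $t_a$. For a totally ordered subset $\sigma\subset I$, put
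$$
M_\sigma=\Spec_Z\bigoplus_{e\in\Z^I}\Big(\bigcap_{a\in\sigma}\sI_a^{-e_a}\Big)t^e.
$$
This scheme is smooth. Indeed, let $z\in Z$ and $\sigma_z=\{a\in\sigma:z\in Y_a\}$. As $\sigma$ is a chain, there are \'etale coordinates $x_l$ near $z$ with $\sI_a=(x_l)_{l\in\Lambda_a}$ for $a\in\sigma_z$. The algebra above is then
$$
\sO_Z\otimes_{k[x]}k[u_l,t_a][t_a^{-1},\,a\notin\sigma_z],\qquad x_l=u_l\prod_{a\in\sigma_z,\ l\in\Lambda_a}t_a.
$$
For $\tau\subset\sigma$, $M_\tau$ is the open subset of $M_\sigma$ where $t_a\ne0$ for $a\notin\tau$. So the $M_\sigma$ glue to a smooth $M$, which is affine over an open subset of $Z\times\A^I$, hence quasi-projective.

Let $Q=\Conn(P_M)$, and let $Q_\sigma$ be its part over $M_\sigma$. The torus $\T$ acts on $M$ and on $Q$ over $Z$, and preserves $\nabla^{un}$. As $Q_\sigma\to Z$ is affine, $R\Gamma(Q_\sigma,\sF)$ is computed by the direct image of $\sF$ on $Z$. This complex is graded by the characters of $\T$. Let $\sG_\sigma$ be its summand of weight $0$.

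Restrict $\theta(Q,\nabla^{un})$ to the diagram of the $Q_\sigma$, $\sigma\ne\emptyset$. By functoriality it is fixed by $\T(k)$. As $k$ is infinite, it lies in the summand
\begin{equation}\label{eq:wt0}
H^m\big(\holim_\sigma R\Gamma(Z,\sG_\sigma)\big).
\end{equation}

We now map this group to $\H^m(Y_\bullet,\sF)$. The equations $u_l=0$ for $l\in\Lambda_b$ and $t_a=1$ for $a\ne b$ define a copy of $Y_b\times\A^1$ in $M_{\{b\}}$. Locally on $Z$, extend $\nabla_b$ to a connection $\tilde\nabla$ on $P_Z$. Its pull-back to $M$ is a $\T$-equivariant section $\tilde s$ of $Q\to M$. For $l\in\Lambda_b$, the section
$$
dx_l=u_l\,dt_b+t_b\,du_l
$$
of $\Omega^1_{M_{\{b\}}}$ vanishes along $Y_b\times\{0\}$. Therefore $\tilde s|Y_b\times\{0\}$ does not depend on $\tilde\nabla$. These restrictions glue to a $Z$-morphism
$$
s_b:Y_b\to Q_{\{b\}},\qquad s_b^*\nabla^{un}=\nabla_b.
$$

A $\G_m$-invariant form on $Y_b\times\A^1$ comes from $Y_b$. So for $b\in\sigma$ and a local section $\alpha$ of $\sG_\sigma$,
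$$
s_b^*\alpha=(\tilde s^*\alpha)|Y_b\times\{1\},\qquad Y_b\times\{1\}\subset Z\times\T=M_\emptyset.
$$
If $a\le b$ both lie in $\sigma$, then $\tilde\nabla$ also extends $\nabla_a$. It follows that $s_a^*\alpha=(s_b^*\alpha)|Y_a$. Thus the maps of complexes
$$
s^*_{\max\sigma}:\sG_\sigma\to\sF_{Y_{\max\sigma}}
$$
form a map of diagrams indexed by $\sigma$.

The functor $\sigma\mapsto\max\sigma$ is cofinal, because the set of chains with $\max\sigma\ge a$ is contracted by
$$
\sigma\supset\sigma_{\ge a}\subset\sigma_{\ge a}\cup\{a\}\supset\{a\}.
$$
So \eqref{eq:wt0} maps to $\H^m(Y_\bullet,\sF)$. We define $\theta(Y_\bullet,Z)$ as the image of $\theta(Q,\nabla^{un})$. Its restriction to $Y_a$ is $s_a^*\theta(Q,\nabla^{un})=\theta(Y_a,\nabla_a)$.

2) Mark with a prime the objects made from $Z'$ and $I'$. The open subset of $M$ where $t_a\ne0$ for $a\notin I'$ is $M'\times O\times\G_m^{I-I'}$. Pulling connections back from $M'$, and setting these $t_a$ equal to $1$, defines a $\T'$-equivariant $Z$-morphism $g:Q'\times O\to Q$. It respects the tautological connections, maps $Q'_\sigma\times O$ to $Q_\sigma$, and satisfies $g\circ(s'_a\times{\rm id})=s_a$.

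By functoriality, $g^*\theta(Q)$ is the pull-back of $\theta(Q')$. The argument of 1) shows that the $(s'_{\max\sigma}\times{\rm id})^*$ form a map of diagrams on the $\T'$-invariant forms of the $Q'_\sigma\times O$. Applying it to this equality gives the assertion.
\end{proof}

\subsection{Arbitrary diagrams}

\begin{prop}\label{prop:lift}
If $k$ is countable, the map $\H^m(\sB,\sF)\to\lim_\sB\H^m(X,\sF)$ is surjective.
\end{prop}

\begin{proof}
We replace $\sB$ by a countable skeleton, and then by an ordered set. Let $I$ be the set of pairs $(J,x)$, with $J\subset\Z$ finite and not empty, and $x:J\to\sB$ a functor. Declare $(J,x)\le(J',x|J')$ for $J'\subset J$. The functor $p:I\to\sB$, $p(J,x)=x(\min J)$, is cofinal. Indeed, given a finite subset of $y/p$, choose $j$ smaller than all the indices occurring in it. Placing $y$ at the index $j$ gives a contraction
$$
(J,x)\ge(\{j\}\cup J,\,y\to x)\le(\{j\},y).
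$$
Write $X_a$ for the variety of $p(a)$. Each element of $I$ has finitely many elements above it. So $I$ is an increasing union of finite subsets $I_r$ which are closed upwards. By the Milnor sequence, $\H^m(\sB,\sF)$ surjects onto $\lim_r\H^m(X_\bullet|I_r,\sF)$. Every object of $\sB$ is some $p(a)$. Hence it is enough to find compatible classes $\theta_r\in\H^m(X_\bullet|I_r,\sF)$ which restrict to $\theta(X_a)$ for all $a\in I_r$.

We turn the maps of the diagram into closed embeddings. Let $\nu=m+2$. For every $a\in I$ choose an embedding of $X_a$ in the space of lines of a vector space $V_a$ of dimension $\ge2$. Let $L_a\subset V_a\otimes\sO_{X_a}$ be the tautological line bundle. The complement $\hat X_a$ of the zero section in $L_a^{\oplus\nu}$ is a locally closed set of matrices of rank $1$ in $V_a^\nu$. Let $O_a\subset V_a^\nu$ be the complement of $0$ and of the boundary of $\hat X_a$. Then $\hat X_a$ is closed in $O_a$, and $V_a^\nu-O_a$ has codimension $\ge\nu$.

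Fix $r$, and let all indices run through $I_r$. Consider the vector bundles
$$
\bar Y_b=\bigoplus_{a\ge b}L_a^{\oplus\nu}|X_b\ \oplus\ \bigoplus_{a\not\ge b}V_a^\nu\ \subset\ X_b\times\prod_aV_a^\nu
$$
over $X_b$, with the connections pulled back from $X_b$. They form a diagram, and the zero sections form a map of diagrams $X_\bullet\to\bar Y_\bullet$. Let $Z=S\times\prod_aO_a$, and let $Y_b\subset\bar Y_b$ be the inverse image of $Z$. The map $Y_b\to Z$ is a closed embedding, since the coordinate in $\hat X_b\subset O_b$ determines the point of $X_b$. So \ref{lem:def} applies to $Y_\bullet$.

The complement of $Y_b$ in $\bar Y_b$ has codimension $\ge\nu$, so the cohomology of $\sF$ with support in it vanishes in degrees $<\nu$. This bound persists in the homotopy limit. Hence $\H^m(\bar Y_\bullet,\sF)=\H^m(Y_\bullet,\sF)$, and likewise for each index. Let $\theta_r$ be the restriction to the zero sections of the extension of $\theta(Y_\bullet,Z)$. It restricts to $\theta(X_a)$, by functoriality of $\theta$.

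On passing from $r$ to $r+1$, the varieties $Z$ and $Y_b$, $b\in I_r$, get multiplied by $\prod_{a\in I_{r+1}-I_r}O_a$, because $I_r$ is closed upwards. By \ref{lem:def}, 2), $\theta_{r+1}$ restricts to $\theta_r$.
\end{proof}

\section{The cohomology of the sheaf of connections}

\subsection{Operations on one-forms}

Assume that $k$ has finite transcendence degree $e$ over $\Q$. We work with presheaves of $\Q$-vector spaces on affine varieties. Their tensor products are over $\Q$, and $\Q[T]$ is the free presheaf on a presheaf of sets $T$. Put
$$
h(\sE)=\bigoplus_{i,j}\Ext^i(\sE,\Omega^j),\qquad\sA(X)=H^0(X,\Omega^1_{X/\Q}).
$$
Since $\Omega^j$ has no higher cohomology on affine varieties, $\Ext^i(\Q[T],\Omega^j)=H^i(T,\Omega^j)$ for every Zariski sheaf of sets $T$.

Call $\sE$ {\it admissible} if $h(\sE)$ is finite dimensional over $k$ in each bidegree, and if the product $h(\sE)\otimes_k\Omega^\bullet(X)\to h(\sE\otimes\Q[X])$ is bijective for all affine $X$. This says that the derived internal Hom from $\sE$ to $\bigoplus\Omega^j$ is $h(\sE)\otimes_k\bigoplus\Omega^j$. By adjunction one then has
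\begin{equation}\label{eq:kun}
h(\sE\otimes\sE')=h(\sE)\otimes_kh(\sE')\quad\text{for every }\sE'.
\end{equation}
Tensor products and direct summands of admissible presheaves are admissible.

\begin{lem}\label{lem:ext}
The following presheaves are admissible, and
\begin{enumerate}
\item[1)] $h(\sO)=kx\oplus k\,dx$,
\item[2)] $h(\sA)=k\omega\oplus k\,d\omega$,
\item[3)] $h(\Q[\sA])=\Lambda(\omega)\otimes k[d\omega]$,
\item[4)] $h(\Q[\Omega^1])=\Lambda(\omega,\xi_1,\dots,\xi_e)\otimes k[d\omega,d\xi_1,\dots,d\xi_e]$.
\end{enumerate}
Here $x$ and $\omega$ are the tautological function and $1$-form, which lie in $\Ext^0$. The $\xi_l\in\Ext^1(\Q[\Omega^1],\sO)$ are the components of the torsor $\xi$ of \ref{subsec:KS}.
\end{lem}

\begin{proof}
In characteristic $0$, the Eilenberg--Zilber theorem shows that symmetric and exterior powers of a cosimplicial vector space have as cohomology the corresponding graded powers of its cohomology. We use this in 1) and 2).

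1) The homology of the group $\sO(X)$ with coefficients in $\Q$ is its exterior algebra. So $[a_1|\dots|a_q]\mapsto a_1\wedge\dots\wedge a_q$ is a quasi-isomorphism from the bar complex $\Q[\A^\bullet]$ to $\bigoplus_q\Lambda^q\sO[q]$. The terms of the bar complex are projective. Hence
$$
\bigoplus_q\Ext^{i-q}(\Lambda^q\sO\otimes\Q[X],\Omega^\bullet)=H^i\big(q\mapsto\Omega^\bullet(\A^q)\big)\otimes_k\Omega^\bullet(X).
$$
The cosimplicial space of linear functions on $\A^\bullet$ has cohomology $k\zeta$, in degree $1$. So
\begin{equation}\label{eq:Ga}
H^*\big(q\mapsto\Omega^\bullet(\A^q)\big)=\Lambda(\zeta)\otimes k[d\zeta].
\end{equation}
Multiplication by $2$ on $\sO$ thus acts by $2^i$ on the right hand side of the first formula, and by $2^q$ on the $q$-th summand on the left. Only $q=i$ contributes, and $q=1$ gives 1).

2) The ring $\sO(X)$ is a filtered union of smooth $\Q$-algebras. By the theorem of Hochschild, Kostant and Rosenberg, $a_0\otimes\dots\otimes a_q\mapsto a_0da_1\cdots da_q$ is a quasi-isomorphism from the Hochschild complex $\sO^{\otimes(\bullet+1)}$ to $\bigoplus_q\Omega^q_{-/\Q}[q]$ (\cite[3.2]{L}). The terms of this complex are admissible by 1). Therefore so are the $\Omega^q_{-/\Q}$.

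By 1) again, $h(\sO^{\otimes(q+1)})$ lies in $\Ext^0$ and is the space of multilinear forms
$$
x_0\cdots x_q\cdot\Lambda(d\log x_0,\dots,d\log x_q).
$$
The span of the $d\log x_l$ is the cosimplicial space of functions on the simplicial circle, with cohomology $k$ in degrees $0$ and $1$. Its $j$-th exterior power has cohomology $k$ in degrees $j-1$ and $j$, and only in degree $0$ if $j=0$. This computes $\bigoplus_q\Ext^{*-q}(\Omega^q_{-/\Q},\Omega^j)$. These dimensions are accounted for by the two nonzero maps $d:\Omega^{j-1}_{-/\Q}\to\Omega^j$ and $\Omega^j_{-/\Q}\to\Omega^j$. So there are no other classes, and $q=1$ gives 2).

3) Fix $j$. The bar resolution computes $\Ext^*(\Q[\sA]\otimes\sE,\Omega^j)$ by the complex
$$
\prod_{X_0\to\dots\to X_q}\Hom\big(\sE(X_q),{\rm Maps}(\sA(X_q),\Omega^j(X_0))\big).
$$
Let $\Pol(\sE)$ be the subcomplex given by the maps which are polynomial on every finite dimensional $\Q$-subspace of $\sA(X_q)$.

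The presheaf $\sO\otimes\sA(X_q)$ is a countable increasing union of affine spaces along split embeddings, so the free presheaf on it is projective. The presheaves
$$
\bigoplus_{X_0\to\dots\to X_q}\Q\big[X_0\times(\sO\otimes\sA(X_q))\big]\otimes\sE(X_q)
$$
form a projective resolution of $\Q[\sO\otimes\sA]\otimes\sE$. Indeed, their value on $T$ is the value on $T$ of the bar resolution of $X\mapsto\Q[\sO(T)\otimes\sA(X)]\otimes\sE(X)$. Apply $\Hom(-,\Omega^j)$. The forms which contain no differentials from the affine spaces make up a direct summand, which is $\Pol(\sE)$. This has two consequences.

\begin{enumerate}
\item[a)] {\it $H^*\Pol(\sE)$ surjects onto $\Ext^*(\Q[\sA]\otimes\sE,\Omega^j)$.} The map $\sA\to\sO\otimes\sA$, $a\mapsto1\otimes a$, has the multiplication as a left inverse, so restriction along it is surjective on $\Ext$. On the complexes it is the restriction to the rational points of the affine spaces, which factors through $\Pol(\sE)$.
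\item[b)] {\it $\Pol(\sE\otimes\sA^{\otimes(j+1)})$ is acyclic.} By 2) and \eqref{eq:kun}, one has $\Ext^*(\sA^{\otimes(j+1)}\otimes\sE',\Omega^j)=0$ for every $\sE'$.
\end{enumerate}

For a polynomial map $f$, with Taylor polynomial $f_{\le j}$ at $0$ and $(j+1)$-st derivative $f^{(j+1)}$, one has
$$
f(a)-f_{\le j}(a)=\int_0^1\frac{(1-t)^j}{j!}\,f^{(j+1)}(ta)(a,\dots,a)\,dt.
$$
Differentiation and integration commute with the coface maps. So the endomorphism $f\mapsto f-f_{\le j}$ of $\Pol(\sE)$ factors through the acyclic complex in b). Together with a), this shows that
$$
\Q[\sA]\to\bigoplus_{w\le j}S^w\sA,\qquad[a]\mapsto(a^w)_w,
$$
induces a surjection on $\Ext^*(-\otimes\Q[X],\Omega^j)$. Being surjective, it induces an injection on $\Ext^0$. By 2), $S^w\sA$ is admissible, and for $w\ge1$ the space $h(S^w\sA)$ lies in $\Ext^0$ and has the basis $\omega(d\omega)^{w-1}$, $(d\omega)^w$. This proves 3).

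4) By \eqref{eq:abs}, $\sA\to\Omega^1$ is surjective, and its \v Cech nerve is $\sA\times(\A^e)^\bullet$. By 3),
$$
h(\Q[\sA\times\A^{eq}\times X])=\Lambda(\omega)\otimes k[d\omega]\otimes\Omega^\bullet(\A^{eq})\otimes\Omega^\bullet(X).
$$
The coface maps fix $\omega$, because it comes from $\Omega^1$. On $\A^{eq}$ they are those of the bar construction. Apply \eqref{eq:Ga}. The classes $\zeta$ are the components of the cocycle of the torsor $\sA\to\Omega^1$, that is, the $\xi_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ord}}\label{subsec:end}

Assume that $G$ is reductive or that $k$ is algebraic over $\Q$. Let $\pi$ be the projection from $\sB=\sB_{S,P}$ to the small Zariski site of $S$. The tautological connection on $\sB$ gives a map of complexes $W_P\to\pi_*\Omega^\bullet$. The torsors $\kappa(\nabla)$ define a class in $H^1(\sB,\fh_P)$. Hence $\phi(\nabla)\in H^w(\sB,\Omega^j)$ is defined for $\phi\in C^{w,j}$.

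\begin{prop}\label{prop:R}
Let $k$ have finite transcendence degree. Substitution of $\nabla$, $\kappa(\nabla)$ and $\nabla\kappa(\nabla)$ is an isomorphism of bigraded algebras
$$
W_P\otimes(\Lambda^\bullet\fh^*\otimes S^\bullet\fh^*)_P\xrightarrow{\ \sim\ }\bigoplus_{w,j}R^w\pi_*\Omega^j,
$$
functorial in $(S,P)$.
\end{prop}

\begin{proof}
We may assume that $S$ is affine and that $\fg_P$ is free. Choose a connection $\nabla_0$ on $P$. The torsor $\kappa(\nabla_0)$ is trivial. Writing $\nabla=\nabla_0+(\omega_l)$ identifies $\sB$ with $S\times(\Omega^1)^{\dim G}$. By \ref{lem:ext}, 4) and \eqref{eq:kun}, the algebra $\bigoplus H^w(\sB,\Omega^j)$ is freely generated over $\Omega^\bullet(S)$ by the $\omega_l$, the $d\omega_l$, and the components of the $\xi(\omega_l)$ and $d\xi(\omega_l)$.

By \eqref{eq:W}, the first two families generate $W_P$. By \eqref{eq:kappa}, the third is $\kappa(\nabla)$. The fourth differs from $\nabla\kappa(\nabla)$ by a combination of the third with coefficients in $W_P^1$.
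\end{proof}

By \ref{lem:inj} and \ref{prop:red}, it remains to determine a functorial class $\theta$ of connections with values in $H(X)$.

\medskip
{\it First case: $k$ has finite transcendence degree.} The sheaves $R^w\pi_*\Omega^j$ are locally free. So the functors $(S,P)\mapsto\H^m(\sB_{S,P},\sF)$ are pure, as are all terms of the Leray and Hodge spectral sequences which compute them.

The field $k$ is countable. By \ref{prop:lift}, the restriction of $\theta$ to $\sB_{B,U}$ comes from some $\beta\in\H^{2n-1}(\sB_{B,U},\sF)$. We claim that the invariant $\beta^\natural$ induces $\theta$. Given $(X,P,\nabla)$, evaluate the extension of $\beta$ to $\sB_{V_P}$ on the pull-back of $\nabla$. We get a class in $H(V_P)$ which agrees with $\theta$ on $U_P$. By purity it agrees with $\theta$ on $V_P$, hence on the zero section. This proves the claim.

If $k$ is algebraic over $\Q$, then $\fh=0$, and \ref{prop:R} gives
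$$
\H^{2n-1}(\sB_{S,P},\sF)=\H^{2n-1}(S,W_P^{[n,2n-1]}).
$$
So $\beta^\natural$ defines an element of $\Char^n(G)$. This proves 2).

Let $G$ be reductive. By \ref{prop:R} and \ref{lem:inv}, 3), the group $\Inv H^i(S,R^w\pi_*\Omega^j)$ is $C^{w,j}$ for $i=0$, and is zero for $i>0$. As $\Inv$ is exact, $\phi\mapsto\phi(\nabla)$ is an isomorphism $C^{w,j}\cong\Inv H^w(\sB,\Omega^j)$. The Hodge spectral sequence becomes
$$
E_1^{j,w}=C^{w,j}\quad(n\le j\le2n-1)\ \Longrightarrow\ \Inv\H^{j+w}(\sB,\sF),\qquad d_1=D.
$$
Let $j+w=2n-1$ and $j>n$. If $j<2n-1$, then $E_2^{j,w}=0$, since $C^{w,\bullet}$ is exact. If $j=2n-1$, then $E_1^{j,0}=0$. So $\Inv\H^{2n-1}(\sB,\sF)$ injects into $KS^n(G)$, and $\partial(\phi(\nabla))$ goes to $\pm D\phi$. Thus $\theta=\hat\psi$ for some $\psi\in KS^n(G)$, which is unique by \ref{lem:inj}.

\medskip
{\it Second case: $k$ is arbitrary and $G$ is reductive.} Let $k_1\subset k$ be a finitely generated subfield containing $k_0$. For a triple over $k_1$, the value of $\theta$ on its extension to $k$ lies in $H(X)\otimes_{k_1}k$. Its components in a basis of $k$ over $k_1$ are functorial classes over $k_1$. By the first case they are elements of $KS^n(G_{k_1})$.

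This space is finite dimensional. Taking a disjoint union, we find one triple for which it injects into $H(X)$. So only finitely many components are nonzero. Hence there is a unique $\psi_{k_1}\in KS^n(G_{k_1})\otimes_{k_1}k$ which gives $\theta$ on all triples defined over $k_1$.

The formation of $\kappa$ commutes with extension of the ground field. By uniqueness, the multilinear forms $\psi_{k_1}$ restrict to one another. Since $\Omega^1_{k/\Q}$ is the union of the $\Omega^1_{k_1/\Q}\otimes_{k_1}k$, they define an element $\psi\in KS^n(G)$. Every triple is defined over some $k_1$, so $\theta=\hat\psi$. \qed

\section{Characterization of the Chern classes}\label{sec:char}

\subsection{The range of uniqueness}

The field $k$ is again arbitrary. By a {\it theory of Chern classes} we mean classes $c'_n(E,\nabla)\in AD^n(X)$, $n\ge1$, for vector bundles with an ordinary connection, subject to three conditions. They are functorial. The total class $c'=1+\sum c'_n$ is multiplicative in exact sequences of bundles with connection. On line bundles, $c'(L,\nabla)=1+[L,\nabla]$.

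\begin{thm}\label{thm:char}
Let $r\ge2$. The following conditions are equivalent.
\begin{enumerate}
\item[i)] $k$ is an algebraic extension of $\Q$.
\item[ii)] For all $n$, every element of $\Char^n_\ord(GL_r)$ is an integral polynomial in Esnault's classes $c_i(E,\nabla)$.
\item[iii)] Esnault's classes are the only theory of Chern classes.
\end{enumerate}
If they fail, there is a second theory, with the same Chow classes and the same curvature forms, which differs from Esnault's in every rank $\ge2$.
\end{thm}

\begin{proof}
Assume i). Then \ref{thm:ord} gives ii) in every rank. So in rank $r$ a theory $c'$ has the form $c'_n=f_n(c_1,\dots,c_r)$. On sums of line bundles with connection, $c'_n=c_n$. By \ref{thm:ord} for $\G_m^r$, this forces $f_n=c_n$, where $c_n=0$ for $n>r$. This proves iii).

Assume that i) fails. We shall construct a functorial class $\phi(E,\nabla)\in H^{n-1}(X,\Omega^{n-1})$ which is additive in exact sequences and vanishes on line bundles, such that $\varepsilon=\partial\phi\in AD^n(X)$ is nonzero for some bundle of rank $2$. Adding trivial bundles, $\varepsilon$ is then nonzero in every rank $\ge2$. It has Chow class $0$ and curvature $0$. A nonzero polynomial in the $c_i$ has a nonzero Chow class on $\Conn(U)$, so ii) fails. By \ref{sec:not}, 3), any two values of $\varepsilon$ have product $0$. So $c'=c\cup(1+\varepsilon)$ is the required second theory.

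\medskip
{\it Characteristic $0$.} Choose a nonzero derivation of $k$, and let $\kappa\in H^1(X,\End E)$ be the contraction of $\kappa(\nabla)$ with it. Let $R$ be the curvature. Take $n=3$ and
$$
\phi=\Tr(R\kappa^2).
$$
For an exact sequence of bundles with connection, $\kappa$ and $R$ come from the sheaf of endomorphisms preserving the subbundle. So $\phi$ is additive. On line bundles $\kappa^2=0$. In rank $2$, the element $D\phi=\Tr(R[\kappa',\kappa])$ of $KS^3(GL_2)$ is not zero. Hence $\varepsilon\ne0$ by \ref{lem:inj}.

\medskip
{\it Characteristic $p$.} Choose a flat $\Z/p^2$-algebra $\tilde k$ with $\tilde k/p=k$. The pair $(X,E)$ lifts locally to $\tilde k$, and the obstruction to a global lifting is a class $\ob(X,E)\in H^2(X,\At(E))$. Let $\kappa\in H^2(X,\End E)$ be its projection under $\nabla$.

A map $f:X'\to X$ lifts locally as well. So $\ob(X',f^*E)$ and $\ob(X,E)$ have the same image in $H^2(X',f^*\At(E))$, and $\kappa$ is functorial. For an exact sequence we may use local liftings of the whole sequence. So $\kappa$ again comes from the endomorphisms preserving the subbundle. Take $n=5$ and
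$$
\phi=\Tr(R\kappa R\kappa-R^2\kappa^2)\in H^4(X,\Omega^4).
$$
This is additive and vanishes on line bundles.

For a $1$-form $\eta$, put $\xi(\eta)=\langle\eta,\ob(X)\rangle\in H^2(X,\sO_X)$, where $\ob(X)\in H^2(X,T_X)$ is the obstruction to lifting $X$. This operation is functorial and $\sO(X)$-linear. On a trivial bundle with connection form $A$, one has $\kappa=\pm\xi(A)$.

For every $p$ there is a smooth projective surface over $\bar\F_p$ on which Kodaira vanishing fails \cite{Ra}. It does not lift modulo $p^2$ (\cite[2.8]{DI}). Descend it to a finite field, regard it as a variety over $\F_p$, and extend scalars to $k$. This gives a variety $Y_0$ with $\ob(Y_0)\ne0$. Let $\eta$ be the tautological $1$-form on $Y_1=T^*Y_0$. Then $\gamma=\xi(\eta)$ is the class $\ob(Y_0)$ in the direct summand $H^2(Y_0,T_{Y_0})$ of $H^2(Y_1,\sO)$. So $\gamma\ne0$.

Let $X=Y_1\times Y_1\times\A^5$, and let $\eta_i,\gamma_i$ be the pull-backs from the two factors $Y_1$. Denote by $e_{ij}$ the elementary $2\times2$ matrices, and take
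$$
A=z\,e_{12}\,\eta_1+e_{11}\,\eta_2+e_{11}\,x_1dy_1+e_{21}\,x_2dy_2.
$$
Then $\kappa=\pm(z\,e_{12}\gamma_1+e_{11}\gamma_2)$. Project to the forms relative to $Y_1\times Y_1$. The image $R'$ of $R$ does not involve $z$, and at the origin it is $e_{11}dx_1dy_1+e_{21}dx_2dy_2$. The K\"unneth component of $\phi$ in $H^2(Y_1,\sO)\otimes H^2(Y_1,\sO)\otimes\Omega^4(\A^5)$ is
$$
\gamma_1\gamma_2\,z\,\Tr\big([R',e_{12}]\,[R',e_{11}]\big).
$$
At the origin the trace is $dx_1dy_1dx_2dy_2$. So $\lambda(d\phi)$ has the nonzero component $\gamma_1\gamma_2\,dz\,dx_1dy_1dx_2dy_2$, and $\varepsilon\ne0$ by \ref{lem:test}.
\end{proof}

\end{document}
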